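\documentclass[reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sE}{\mathsf{E}^\eps}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
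\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fhom}{f_{\mathrm{hom}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof of high-contrast homogenization]{A short proof of the homogenization theorem for high-contrast composites under differential constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{homogenization, high-contrast, $\mathscr{A}$-free fields, $\Gamma$-convergence}

\begin{document}

\begin{abstract}
We give a direct proof of the $\Gamma$-convergence theorem of Davoli, Kru\v{z}\'ik, and Pagliari for periodic composites with `soft' inclusions in a `stiff' matrix, subject to a first-order differential constraint of constant rank. The proof uses no two-scale convergence, no unfolding, and no earlier homogenization theorem. The inclusions are treated one at a time, the matrix one cube at a time, and a single lemma on Fourier projections restores the constraint in both cases. One of the original assumptions on the extension operators turns out to be superfluous. The energy of the inclusions is given by an infimum on one cell. This agrees with the original constant when the infimum is nonnegative, and corrects it otherwise.
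\end{abstract}

\maketitle

{\parskip=0pt \tableofcontents}

\section{Introduction}

When a stiff material is filled with many small and much softer inclusions, the fields inside the inclusions can be very large at a bounded cost in energy. The usual compactness arguments of homogenization then fail. In applications the fields also obey linear differential constraints: they may be gradients, for instance, or be divergence-free. A variational model with both features was analysed by {\sc E.~Davoli, M.~Kru\v{z}\'ik, \& V.~Pagliari} \cite{DKP}. The purpose of this note is to give a short and self-contained proof of their main theorem.

Let $d\geq2$ and $Q\coloneqq(0,1)^d$. Let $\Omega\subset\R^d$ and $D_0\Subset Q$ be bounded, connected, open sets with Lipschitz boundary, and put $D_1\coloneqq Q\setminus\bar D_0$. At scale $\eps>0$, the inclusions and the matrix are
\[
\Omega_{0,\eps}\coloneqq\bigcup_{z\in Z_\eps}\eps(D_0+z),\qquad
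\Omega_{1,\eps}\coloneqq\Omega\setminus\overline\Omega_{0,\eps},\qquad
\text{where } Z_\eps\coloneqq\{z\in\Z^d:\eps(\bar D_0+z)\subset\Omega\}.
\]
A field $u\in L^p(\Omega;\R^N)$ in the kernel of a first-order operator $\A$ has energy
\begin{equation}\label{eq:intro}
\int_{\Omega_{0,\eps}}f_{0,\eps}(\eps u)\de x+\int_{\Omega_{1,\eps}}f_1\Big(\frac x\eps,u\Big)\de x .
\end{equation}
The result, stated precisely in Theorem~\ref{stm:main}, is the following.

\begin{theorem*}
The energies \eqref{eq:intro} are equicoercive for the high-contrast convergence, and they $\Gamma$-converge to $|\Omega|m_0+\int_\Omega\fhom(u)\de x$. Here $m_0$ is the least energy of a single inclusion and $\fhom$ is the homogenized density of the perforated matrix.
\end{theorem*}

Two observations make the proof short. First, an $\A$-free field that vanishes on the matrix is a sum of independent $\A$-free fields, one for each inclusion. Each summand has zero mean, which gives compactness, and each costs at least $\eps^dm_0$, which gives the `soft' lower bound. Second, after a constant is added, the $p$-th roots of the densities are globally Lipschitz. So the $p$-th root of the `stiff' energy is Lipschitz on $L^p$, uniformly in $\eps$ and despite the holes. The limit field can then be replaced by a step function, for which both bounds are read off from the definition of $\fhom$.

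We close the introduction with the sources of our tools. The use of an extension operator to separate the two components comes from {\sc M.~Cherdantsev \& K.~D.~Cherednichenko} \cite{CC} and from \cite{DKP}. Multi-cell formulas, and their proof by rescaling cubes and by periodic test fields, go back to {\sc A.~Braides} \cite{B} and {\sc S.~M\"uller} \cite{M}. For $\A$-free fields they were obtained by {\sc A.~Braides, I.~Fonseca, \& G.~Leoni} \cite{BFL} and, without coercivity, by {\sc I.~Fonseca \& S.~Kr\"omer} \cite{FK}. The constant rank condition is due to {\sc F.~Murat} \cite{Mu}. The periodic projection and the idea of truncating before projecting are those of {\sc I.~Fonseca \& S.~M\"uller} \cite[Lemmas~2.14 and 2.15]{FM}. Our Lemma~\ref{stm:correction} is a variant of their lemmas and of \cite[Lemma~2.8]{FK}, and we prove it in full, including the classical truncation step (cf.\ \cite[Lemma~8.13]{FL}). Finally, {\sc G.~Dal Maso, R.~Ferreira, \& I.~Fonseca} \cite[Section~2]{DFF} write the $p$-Lipschitz condition for coercive integrands in a form that is stable under $\Gamma$-convergence. Lemma~\ref{stm:lip} is in the same spirit.

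\subsection{Structure of the paper}
Section~\ref{sec:setting} contains the hypotheses, the statements, and a comparison with \cite{DKP}. The two tools of the proof are established in Section~\ref{sec:prelim}. In Section~\ref{sec:proof} we prove compactness and deduce Theorem~\ref{stm:main} from the asymptotics of the `soft' and `stiff' energies. These are obtained in Sections~\ref{sec:soft} and~\ref{sec:stiff}.

\section{Setting and main results}\label{sec:setting}

We write $|S|$ for the Lebesgue measure of a set $S$ and $\one_S$ for its characteristic function. Fields take values in $\R^N$, and we omit the target from the notation. A sequence $\{u_j\}$ is $p$-equiintegrable if $\{|u_j|^p\}$ is equiintegrable. Statements about $\eps\to0$ apply to families and to sequences alike, bounds are required only for small $\eps$, and subsequences are not relabeled.

\subsection{Energy functionals}
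Fix $p\in(1,+\infty)$. The densities $f_{0,\eps}\colon\R^N\to\R$ and $f_1\colon\R^d\times\R^N\to\R$ satisfy the following hypotheses. In {\bf H3} and {\bf H4}, $h$ stands for any $f_{0,\eps}$ or for $f_1(y,\cdot)$ with a.e.\ $y\in\R^d$, and the constants $a,\lambda,\Lambda,\mu>0$ do not depend on $\eps$ or $y$.\footnote{In \cite{DKP}, {\bf H4} is written for almost every point of $\Omega$, but it is applied at the points $x/\eps$. We state it as it is used there.}
\begin{description}
\item[H1] $f_{0,\eps}$ is continuous and $f_1$ is Carath\'eodory;
\item[H2] $f_1$ is $Q$-periodic in its first argument;
\item[H3] $\lambda(|\xi|^p-a)\leq h(\xi)\leq\Lambda(1+|\xi|^p)$ for all $\xi$;
\item[H4] $|h(\xi)-h(\eta)|\leq\mu(1+|\xi|^{p-1}+|\eta|^{p-1})|\xi-\eta|$ for all $\xi,\eta$;
\item[H5] $f_{0,\eps}$ converges pointwise to a function $f_0$ as $\eps\to0$.
\end{description}
For every $u\in L^p(\Omega)$ we put
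\[
\G_{0,\eps}(u)\coloneqq\int_{\Omega_{0,\eps}}f_{0,\eps}(u)\de x,\qquad
\G_{1,\eps}(u)\coloneqq\int_{\Omega_{1,\eps}}f_1\Big(\frac x\eps,u\Big)\de x .
\]
We also set $g(y,\xi)\coloneqq f_1(y,\xi)$ if $y\in D_1+\Z^d$, and $g(y,\xi)\coloneqq0$ otherwise. Since $|\partial\Omega|=|\partial D_0|=0$, we have $\eps^d\#Z_\eps\to|\Omega|$. Moreover, for each $R\Subset\Omega$ and all small $\eps$,
\begin{equation}\label{eq:g}
\one_{\Omega_{1,\eps}}(x)\,f_1(x/\eps,\cdot)=g(x/\eps,\cdot)\qquad\text{for a.e. }x\in R.
\end{equation}

\subsection{The differential constraint}
Let $\A u\coloneqq\sum_{i=1}^dA^{(i)}\partial_iu$, with linear maps $A^{(i)}\colon\R^N\to\R^M$. We assume that $\A$ has \emph{constant rank}: the rank of $\bA[\omega]\coloneqq\sum_i\omega_iA^{(i)}$ is the same for all $\omega\in\R^d\setminus\{0\}$. A field is \emph{$\A$-free} in an open set if $\A u=0$ there in the sense of distributions. For $L^p$ fields this is the same as $\A u=0$ in $W^{-1,p}$. We shall use the spaces
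\begin{align*}
U_1&\coloneqq\{u\in L^p(\Omega):\A u=0\text{ in }\Omega\},\\
V_\eps&\coloneqq\{v\in U_1:v=0\text{ a.e. in }\Omega_{1,\eps}\},\\
V&\coloneqq\{v\in L^p(\R^d):\A v=0\text{ in }\R^d,\ v=0\text{ a.e. outside }D_0\},\\
W&\coloneqq\Big\{v\in L^p_{\mathrm{loc}}(\R^d):v\text{ is $Q$-periodic},\ \A v=0\text{ in }\R^d,\ \textstyle\int_Qv\de y=0\Big\}.
\end{align*}
Because $D_0\Subset Q$, periodization identifies $V$ with the space of $Q$-periodic $\A$-free fields that vanish on $D_1$. The two assumptions of \cite{DKP} can thus be written as follows.

\begin{assumption}[Null-average]\label{A1}
Every $v\in V$ satisfies $\int_{D_0}v\de y=0$.
\end{assumption}

\begin{assumption}[$\A$-free extension]\label{A2}
There are a constant $c>0$ and maps $\sE\colon U_1\to U_1$ such that, for all $\eps>0$ and $u\in U_1$,
\[
\sE u=u\ \text{ a.e. in }\Omega_{1,\eps},\qquad\norm{\sE u}_{L^p(\Omega)}\leq c\norm{u}_{L^p(\Omega_{1,\eps})}.
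\]
\end{assumption}

In \cite{DKP} the maps $\sE$ must also preserve $p$-equiintegrability. We do not need this, so every operator that is admissible there is covered here.

\subsection{Main results}
The convergence is that of \cite[Definition~2.5]{DKP}.

\begin{definition}\label{stm:HC}
A family $\{u_\eps\}\subset L^p(\Omega)$ \emph{converges to $u$ in the high-contrast sense} if $\eps u_\eps\weak0$ in $L^p(\Omega)$ and there are $\tilde u_\eps\in U_1$ with $\tilde u_\eps=u_\eps$ a.e.\ in $\Omega_{1,\eps}$ and $\tilde u_\eps\weak u$ in $L^p(\Omega)$.
\end{definition}

Let $\F_\eps(u)\coloneqq\G_{0,\eps}(\eps u)+\G_{1,\eps}(u)$ for $u\in U_1$, and $\F_\eps(u)\coloneqq+\infty$ for all other $u\in L^p(\Omega)$. With $k$ running through the positive integers, define
\begin{equation}\label{eq:cell}
m_0\coloneqq\inf_{v\in V}\int_{D_0}f_0(v)\de y,\qquad
\fhom(\xi)\coloneqq\liminf_{k\to+\infty}\,\inf_{v\in W}\int_Qg\big(ky,\xi+v(y)\big)\de y ,
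\end{equation}
and
\[
\F(u)\coloneqq|\Omega|m_0+\int_\Omega\fhom(u)\de x\qquad\text{for }u\in U_1.
\]

\begin{theorem}[cf.\ Theorem~2.6 in \cite{DKP}]\label{stm:main}
Suppose that {\bf H1}--{\bf H5} hold, and that $\A$ has constant rank and satisfies Assumptions~\ref{A1} and~\ref{A2}.
\begin{enumerate}
\item If $\sup_\eps\F_\eps(u_\eps)<+\infty$, then a subsequence of $\{u_\eps\}$ converges in the high-contrast sense.
\item If $u_\eps$ converges to $u\in U_1$ in the high-contrast sense, then $\F(u)\leq\liminf_{\eps\to0}\F_\eps(u_\eps)$.
\item Every $u\in U_1$ is the high-contrast limit of some $\{u_\eps\}\subset U_1$ with $\limsup_{\eps\to0}\F_\eps(u_\eps)\leq\F(u)$.
\end{enumerate}
\end{theorem}

The proof rests on one statement for each component, both under the hypotheses of the theorem.

\begin{proposition}[The `soft' component]\label{stm:soft}\leavevmode
\begin{enumerate}
\item If $\zeta_\eps\in U_1$, $\zeta_\eps\weak0$ in $L^p(\Omega)$, and $\norm{\zeta_\eps}_{L^p(\Omega_{1,\eps})}\to0$, then $\liminf_{\eps\to0}\G_{0,\eps}(\zeta_\eps)\geq|\Omega|m_0$.
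\item For every $\delta>0$ there are $v_\eps\in V_\eps$, bounded in $L^p(\Omega)$, with $\limsup_{\eps\to0}\G_{0,\eps}(v_\eps)\leq|\Omega|m_0+\delta$.
\end{enumerate}
\end{proposition}

\begin{proposition}[The `stiff' component]\label{stm:stiff}
Let $u\in L^p(\Omega)$ and $I\coloneqq\int_\Omega\fhom(u)\de x$.
\begin{enumerate}
\item If $\zeta_\eps\in U_1$ and $\zeta_\eps\weak0$ in $L^p(\Omega)$, then $\liminf_{\eps\to0}\G_{1,\eps}(u+\zeta_\eps)\geq I$.
\item For every $\delta>0$ there are $\zeta_\eps\in U_1$ with $\zeta_\eps\weak0$ in $L^p(\Omega)$ and $\limsup_{\eps\to0}\G_{1,\eps}(u+\zeta_\eps)\leq I+\delta$.
\end{enumerate}
\end{proposition}

\subsection{Comparison with other works}
The only earlier proof of Theorem~\ref{stm:main} known to us is the one in \cite{DKP}. It obtains compactness from the characterization of two-scale limits of $\A$-free sequences \cite[Theorem~1.2]{FK}, and decouples the components through three splitting and substitution results. It then treats the inclusions by unfolding and two-scale approximation, and quotes the homogenization theorem \cite[Theorem~1.1]{FK} for the matrix. None of these results is used here. Beyond basic real and functional analysis, we quote only Mikhlin's theorem on the torus. The theorem of \cite{FK} does apply to more general integrands than Proposition~\ref{stm:stiff}, whose proof exploits {\bf H3} and {\bf H4}.

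Our density $\fhom$ is the one in \cite{DKP}. The additive constant requires a comment.

\begin{remark}[On the constant]\label{stm:alpha}
In place of $|\Omega|m_0$, the limit functional in \cite[Subsection~2.3]{DKP} has
\[
\alpha_0=\sup_{\Omega'\Subset\Omega}\ \inf_w\int_{\Omega'}\int_{D_0}f_0\big(w(x,y)\big)\de y\de x ,
\]
where $\Omega'$ is open and $w$ ranges over the $L^p$ fields with $w(x,\cdot)\in V$ for a.e.\ $x\in\Omega'$. The inner infimum is at least $|\Omega'|m_0$, and fields independent of $x$ show that equality holds. Hence $\alpha_0=|\Omega|\max\{m_0,0\}$. The two constants therefore coincide whenever $m_0\geq0$, and in particular when $f_0\geq0$.

Hypothesis {\bf H3} also allows $m_0<0$, and then the statement with $\alpha_0$ is false. For example, if $f_{0,\eps}(\xi)=|\xi|^p-1$ and $f_1(y,\xi)=|\xi|^p$, then $\alpha_0=\fhom(0)=0$, while $\F_\eps(0)\to-|\Omega||D_0|$. In this case the supremum must be replaced by the limit as $\Omega'$ exhausts $\Omega$, which is $|\Omega|m_0$.
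\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Lipschitz estimates}
Adding a constant $\kappa$ to $f_{0,\eps}$, $f_0$, and $f_1$ adds $\kappa|\Omega_{i,\eps}|$ to $\G_{i,\eps}$, $\kappa|D_0|$ to $m_0$, and $\kappa|D_1|$ to $\fhom$. Since $|\Omega_{i,\eps}|\to|\Omega||D_i|$, none of our statements is affected. Taking $\kappa=\lambda(a+1)$ and enlarging $\Lambda$, we assume from now on that {\bf H3} has the form
\begin{equation}\label{eq:growth}
\lambda(1+|\xi|^p)\leq h(\xi)\leq\Lambda(1+|\xi|^p).
\end{equation}
By {\bf H4}, $h$ is locally Lipschitz and $|\nabla h(\xi)|\leq\mu(1+2|\xi|^{p-1})$ a.e. Thus $\nabla(h^{1/p})=\frac1p h^{(1-p)/p}\nabla h$ is bounded, and there is a single constant $L$ such that
\begin{equation}\label{eq:root}
h\geq0,\qquad h(0)^{1/p}\leq L,\qquad h^{1/p}\text{ is $L$-Lipschitz on }\R^N.
\end{equation}
Property \eqref{eq:root} passes to the limit $f_0$ and is trivial for $h=0$. So the next lemma applies to $\G_{0,\eps}$, to $\G_{1,\eps}$, and to integrals of $g$.

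\begin{lemma}[Comparison of energies]\label{stm:lip}
Let $S\subset\R^d$ be bounded and measurable. Let $H_j(u)\coloneqq\int_Sh_j(x,u)\de x$, where each $h_j$ is Carath\'eodory and $h_j(x,\cdot)$ satisfies \eqref{eq:root} for a.e.\ $x$.
\begin{enumerate}
\item $H_j^{1/p}$ is $L$-Lipschitz on $L^p(S)$.
\item If $u_j,w_j\in L^p(S)$, $\{w_j\}$ is $p$-equiintegrable, and $w_j-u_j\to0$ in measure, then
\[
\liminf_{j\to+\infty}H_j(w_j)\leq\liminf_{j\to+\infty}H_j(u_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:root}, $h(\eta)^{1/p}\leq h(\xi)^{1/p}+L\min\{|\eta-\xi|,1+|\eta|\}$. Minkowski's inequality gives
\[
H_j(w)^{1/p}\leq H_j(u)^{1/p}+L\,\big\lVert\min\{|w-u|,1+|w|\}\big\rVert_{L^p(S)} .
\]
This proves (1). In the situation of (2), the last norm tends to $0$ by Vitali's theorem.
\end{proof}

By (1), the $p$-th root of the integral that defines $\fhom$ in \eqref{eq:cell} is $L$-Lipschitz in $\xi$, for every $k$ and $v$. Infima and lower limits preserve this bound, and $v=0$ gives $\fhom(0)\leq L^p$. Hence $\fhom$ satisfies \eqref{eq:root} too.

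\subsection{Fourier analysis and $\A$-free fields}
We use Mikhlin's theorem in the following form (see \cite[Chapter~VII]{SW} and \cite[Section~2]{FM}).

\begin{proposition}\label{stm:mikhlin}
If $m$ is smooth and $0$-homogeneous on $\R^d\setminus\{0\}$, then the operator
\[
\zeta\mapsto\sum_{n\in\Z^d\setminus\{0\}}m(n)\hat\zeta(n)e^{2\pi\mathrm{i}\,n\cdot x}
\]
is bounded on $L^q(Q)$ for every $q\in(1,+\infty)$.
\end{proposition}

For $\omega\neq0$, let $\bP[\omega]$ be the orthogonal projection onto $\ker\bA[\omega]$. It is the spectral projection of $\bA[\omega]^*\bA[\omega]$ at $0$, and it is smooth in $\omega$ because the rank is constant. The generalized inverse $\bA^\dagger\coloneqq(\bA^*\bA+\bP)^{-1}\bA^*$ is then smooth and $(-1)$-homogeneous, and $\bA^\dagger\bA=\mathrm{Id}-\bP$.

Let $\sP$ and $\sK$ be the operators on $Q$-periodic fields with symbols $\bP[n]$ and $(2\pi\mathrm{i})^{-1}\bA^\dagger[n]$ for $n\neq0$, and with symbol $0$ at $n=0$. Proposition~\ref{stm:mikhlin} applies to $\sP$ and to each $\partial_i\sK$. So, for all $q\in(1,+\infty)$, $\sP$ is bounded on $L^q(Q)$, and $\sK$ is compact on $L^q(Q)$ by Rellich's theorem. Comparing Fourier coefficients, we see that $\sP\zeta$ is $\A$-free in $\R^d$ with zero mean, and that
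\begin{equation}\label{eq:hodge}
\zeta-\sP\zeta=\int_Q\zeta\de y+\sK\A\zeta\qquad\text{if $\zeta$ is periodic and }\zeta,\A\zeta\in L^q_{\mathrm{loc}}(\R^d).
\end{equation}
By translation and dilation, $\sP$ is defined on any open cube $T$ with sides parallel to the axes.

\begin{lemma}[Restoring the constraint]\label{stm:correction}
Let $O\subset T$ be open, let $r\in(1,+\infty)$, and let $\zeta_j\weak0$ in $L^r(T)$. Suppose that each $\zeta_j$ is $\A$-free in $O$ and vanishes a.e.\ outside $O$.
\begin{enumerate}
\item $\sP\zeta_j-\zeta_j\to0$ in $L^q(T)$ for every $q\in(1,r)$.
\item If $r=p$, then along a subsequence there are $T$-periodic fields $w_j$, $\A$-free in $\R^d$ and with zero mean, such that $\{w_j\}$ is $p$-equiintegrable on $T$ and $w_j-\zeta_j\to0$ in measure on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $T=Q$.

(1) Let $\phi\in C_{\mathrm c}^\infty(O)$, and extend $\phi\zeta_j$ periodically. Then $\A(\phi\zeta_j)=\bA[\nabla\phi]\zeta_j\weak0$ in $L^q(Q)$. By \eqref{eq:hodge} and the compactness of $\sK$, $(\mathrm{Id}-\sP)(\phi\zeta_j)\to0$ in $L^q(Q)$. With $1/s=1/q-1/r$, H\"older's inequality now gives
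\[
\limsup_{j\to+\infty}\norm{\zeta_j-\sP\zeta_j}_{L^q}
\leq C\sup_j\norm{(1-\phi)\zeta_j}_{L^q}
\leq C\norm{1-\phi}_{L^s(O)}\sup_j\norm{\zeta_j}_{L^r}.
\]
The right-hand side is arbitrarily small for a suitable $\phi$.

(2) Put $b_j\coloneqq|\zeta_j|^p$. Along a subsequence, $\ell_n\coloneqq\lim_j\int_Q\min\{b_j,n\}$ exists for every $n\in\N$, and $\ell_n$ increases to a finite limit $\ell$. Choose a further subsequence whose $j$-th term satisfies $|\int_Q\min\{b_j,j\}-\ell_j|\leq1/j$. For each fixed $n$,
\[
\lim_{j\to+\infty}\int_Q\big(\min\{b_j,j\}-n\big)^+
=\lim_{j\to+\infty}\int_Q\big(\min\{b_j,j\}-\min\{b_j,n\}\big)=\ell-\ell_n .
\]
Since $\ell-\ell_n\to0$, the functions $\min\{b_j,j\}$ are equiintegrable. Hence the truncations $t_j\coloneqq\zeta_j\one_{\{b_j\leq j\}}$ are $p$-equiintegrable. For $1<q<p$ we also have $\norm{t_j-\zeta_j}_{L^q}^q\leq j^{(q-p)/p}\norm{\zeta_j}_{L^p}^p\to0$.

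Set $w_j\coloneqq\sP t_j$. By (1), $w_j-\zeta_j=\sP(t_j-\zeta_j)+(\sP\zeta_j-\zeta_j)\to0$ in $L^q(Q)$, and so in measure. Finally, split $t_j$ at height $n$ and use the boundedness of $\sP$ on $L^{2p}$ and on $L^p$. For every measurable $B\subset Q$ this gives
\[
\norm{w_j}_{L^p(B)}\leq Cn|B|^{1/(2p)}+C\norm{t_j\one_{\{|t_j|>n\}}}_{L^p(Q)}.
\]
Taking first $n$ large and then $|B|$ small shows that $\{w_j\}$ is $p$-equiintegrable.
\end{proof}

To apply the lemma to fields on $\Omega$, we extend them by $0$ to a fixed cube $T\supset\Omega$. The restrictions of $\sP\zeta_j$ and $w_j$ to $\Omega$ then belong to $U_1$.

\section{Proof of Theorem \ref{stm:main}}\label{sec:proof}

In this section we take Propositions~\ref{stm:soft} and~\ref{stm:stiff} for granted.

\subsection{Compactness}

\begin{lemma}[Fields carried by the inclusions]\label{stm:incl}
The elements of $V_\eps$ are exactly the sums
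\begin{equation}\label{eq:sum}
v(x)=\sum_{z\in Z_\eps}v^z\Big(\frac x\eps-z\Big)\qquad\text{with }v^z\in V.
\end{equation}
If $v_\eps\in V_\eps$ and $\{v_\eps\}$ is bounded in $L^p(\Omega)$, then $v_\eps\weak0$.
\end{lemma}

\begin{proof}
Every such sum lies in $V_\eps$. Conversely, let $v\in V_\eps$. The sets $\eps(\bar D_0+z)$, $z\in Z_\eps$, are pairwise disjoint compact subsets of $\Omega$. The field $v\one_{\eps(D_0+z)}$ thus coincides with $v$ near $\eps(\bar D_0+z)$ and vanishes off this set. It is therefore $\A$-free in $\R^d$, and rescaling it gives $v^z\in V$.

By Assumption~\ref{A1}, $v_\eps$ has zero mean on each inclusion. So for $\varphi\in C_{\mathrm c}^\infty(\Omega)$ we may subtract a constant from $\varphi$ on each inclusion, and we get
$|\int_\Omega v_\eps\cdot\varphi\de x|\leq\eps\sqrt d\,\norm{\nabla\varphi}_{L^\infty}\norm{v_\eps}_{L^1}\to0$.
\end{proof}

\begin{proposition}[Families with bounded energy]\label{stm:compact}
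If $\{\F_\eps(u_\eps)\}$ is bounded, then $\{\sE u_\eps\}$ is bounded in $L^p(\Omega)$ and $\eps u_\eps\weak0$. Moreover, $u_\eps$ converges to $u$ in the high-contrast sense if and only if $\sE u_\eps\weak u$.
\end{proposition}

\begin{proof}
By \eqref{eq:growth}, $\norm{u_\eps}_{L^p(\Omega_{1,\eps})}$ and $\norm{\eps u_\eps}_{L^p(\Omega_{0,\eps})}$ are bounded. Hence $\{\sE u_\eps\}$ is bounded by Assumption~\ref{A2}. The fields $\eps(u_\eps-\sE u_\eps)\in V_\eps$ are then bounded, so they tend weakly to $0$ by Lemma~\ref{stm:incl}. It follows that $\eps u_\eps\weak0$.

If $\sE u_\eps\weak u$, we take $\tilde u_\eps=\sE u_\eps$ in Definition~\ref{stm:HC}. Conversely, if $\tilde u_\eps$ is as in that definition, the fields $\tilde u_\eps-\sE u_\eps\in V_\eps$ are bounded, and again they tend weakly to $0$.
\end{proof}

\subsection{$\Gamma$-convergence}

\begin{proof}[Proof of Theorem~\ref{stm:main}]
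(1) By Proposition~\ref{stm:compact}, it suffices to extract a weakly convergent subsequence of $\{\sE u_\eps\}$.

(2) We may assume that the lower limit is a finite limit, so that $u_\eps\in U_1$. Let $\tilde u_\eps$ be as in Definition~\ref{stm:HC}. Then $\F_\eps(u_\eps)=\G_{0,\eps}(\eps u_\eps)+\G_{1,\eps}(\tilde u_\eps)$ and $\norm{\eps u_\eps}_{L^p(\Omega_{1,\eps})}\leq\eps\norm{\tilde u_\eps}_{L^p(\Omega)}\to0$. Apply Proposition~\ref{stm:soft}(1) to $\eps u_\eps$ and Proposition~\ref{stm:stiff}(1) to $\tilde u_\eps-u$, and add the two inequalities.

(3) Given $\delta>0$, take $v_\eps$ from Proposition~\ref{stm:soft}(2) and $\zeta_\eps$ from Proposition~\ref{stm:stiff}(2), and put
\[
u_\eps^\delta\coloneqq u+\zeta_\eps+\eps^{-1}v_\eps\in U_1 .
\]
This field equals $u+\zeta_\eps$ in $\Omega_{1,\eps}$, and $\eps u_\eps^\delta-v_\eps\to0$ in $L^p(\Omega)$. Lemma~\ref{stm:lip}(1) therefore gives $\limsup_\eps\F_\eps(u^\delta_\eps)\leq\F(u)+2\delta$. As $v_\eps\weak0$ by Lemma~\ref{stm:incl}, $u_\eps^\delta$ converges to $u$ in the high-contrast sense. By Proposition~\ref{stm:compact}, $\sE u_\eps^\delta\weak u$.

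It remains to remove $\delta$. Let $\{\varphi_i\}$ be dense in the unit ball of the dual of $L^p(\Omega)$, and set
\[
J_\eps(w)\coloneqq\big(\F_\eps(w)-\F(u)\big)^++\sum_{i\geq1}2^{-i}\Big|\int_\Omega(\sE w-u)\cdot\varphi_i\de x\Big|\qquad\text{for }w\in U_1 .
\]
We have shown that $\limsup_\eps J_\eps(u_\eps^\delta)\leq2\delta$ for every $\delta$. Thus $\inf_{U_1}J_\eps\to0$, and we can choose $u_\eps\in U_1$ with $J_\eps(u_\eps)\to0$. Then $\limsup_\eps\F_\eps(u_\eps)\leq\F(u)$. By Proposition~\ref{stm:compact}, $\{\sE u_\eps\}$ is bounded, so $J_\eps(u_\eps)\to0$ forces $\sE u_\eps\weak u$. By the same proposition, $u_\eps$ converges to $u$ in the high-contrast sense.
\end{proof}

\section{Asymptotics for the soft component}\label{sec:soft}

\subsection{$\Gamma$-liminf inequality}

\begin{proof}[Proof of Proposition~\ref{stm:soft}(1)]
Pass to a subsequence along which the lower limit is a limit, and let $w_\eps\in U_1$ be given by Lemma~\ref{stm:correction}(2) with $O=\Omega$. The fields $\one_{\Omega_{1,\eps}}w_\eps$ are $p$-equiintegrable and tend to $0$ in measure, hence in $L^p(\Omega)$. By Assumption~\ref{A2}, $\sE w_\eps\to0$ in $L^p(\Omega)$. Consequently, the fields
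\[
v_\eps\coloneqq w_\eps-\sE w_\eps\in V_\eps
\]
are still $p$-equiintegrable, and $v_\eps-\zeta_\eps\to0$ in measure.

By {\bf H4} and {\bf H5}, $f_{0,\eps}\to f_0$ uniformly on bounded sets. So $f_{0,\eps}(v_\eps)-f_0(v_\eps)$ tends to $0$ in measure, and then in $L^1(\Omega)$ by \eqref{eq:growth} and Vitali's theorem. We now use Lemma~\ref{stm:lip}(2), the decomposition \eqref{eq:sum} of $v_\eps$, and the definition of $m_0$:
\[
\lim_{\eps\to0}\G_{0,\eps}(\zeta_\eps)\geq\liminf_{\eps\to0}\G_{0,\eps}(v_\eps)
=\liminf_{\eps\to0}\,\eps^d\sum_{z\in Z_\eps}\int_{D_0}f_0(v_\eps^z)\de y\geq|\Omega|m_0 .\qedhere
\]
\end{proof}

\subsection{$\Gamma$-limsup inequality}

\begin{proof}[Proof of Proposition~\ref{stm:soft}(2)]
Choose $v\in V$ with $\int_{D_0}f_0(v)\de y\leq m_0+\delta/|\Omega|$, and define $v_\eps$ by \eqref{eq:sum} with $v^z=v$ for all $z$. Then $\norm{v_\eps}_{L^p}^p=\eps^d\#Z_\eps\norm{v}_{L^p}^p$ is bounded. By dominated convergence,
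\[
\G_{0,\eps}(v_\eps)=\eps^d\#Z_\eps\int_{D_0}f_{0,\eps}(v)\de y\longrightarrow|\Omega|\int_{D_0}f_0(v)\de y\leq|\Omega|m_0+\delta.\qedhere
\]
\end{proof}

\section{Asymptotics for the stiff component}\label{sec:stiff}

\begin{proof}[Proof of Proposition~\ref{stm:stiff}]
{\sc Step 1: reduction to step functions.}
Let $\mathcal R_n$ be the finite family of open dyadic cubes $R\Subset\Omega$ of side $2^{-n}$, and let $O_n$ be their union. Denote by $\xi_R$ the mean of $u$ on $R$, and put
\[
s_n\coloneqq\sum_{R\in\mathcal R_n}\xi_R\one_R,\qquad I_n\coloneqq\sum_{R\in\mathcal R_n}|R|\fhom(\xi_R).
\]
Then $|\Omega\setminus O_n|\to0$ and $s_n\to u$ in $L^p(\Omega)$. Since $\fhom$ satisfies \eqref{eq:root}, Lemma~\ref{stm:lip}(1) gives $I_n\to I$. The same lemma gives, for all $\eps>0$ and all $\zeta\in L^p(\Omega)$,
\begin{equation}\label{eq:step}
\big|\G_{1,\eps}(u+\zeta)^{1/p}-\G_{1,\eps}(s_n+\zeta)^{1/p}\big|\leq L\norm{u-s_n}_{L^p(\Omega)}.
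\end{equation}

\smallskip\noindent{\sc Step 2: the lower bound.}
Let $\zeta_\eps$ be as in (1), and fix $R\in\mathcal R_n$. Let $R_\eps$ be a largest cube in $R$ of the form $\eps(z_\eps+k_\eps Q)$, with $z_\eps\in\Z^d$ and $k_\eps\in\N$. Then $k_\eps\to+\infty$, and the affine maps $y\mapsto\eps(z_\eps+k_\eps y)$ converge to an affine bijection of $Q$ onto $R$. Hence the fields $\eta_\eps(y)\coloneqq\zeta_\eps(\eps(z_\eps+k_\eps y))$ are $\A$-free in $Q$ and tend weakly to $0$ in $L^p(Q)$. As $g$ is nonnegative and periodic,
\[
\int_Rg\Big(\frac x\eps,\xi_R+\zeta_\eps\Big)\de x\geq|R_\eps|\int_Qg(k_\eps y,\xi_R+\eta_\eps)\de y .
\]
Pass to a subsequence that realizes the lower limit of the left-hand side. Lemma~\ref{stm:correction}(2), with $O=T=Q$, yields $p$-equiintegrable fields $w_\eps\in W$ such that $w_\eps-\eta_\eps\to0$ in measure. They are competitors in \eqref{eq:cell}, so Lemma~\ref{stm:lip}(2) gives
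\[
\liminf_{\eps\to0}\int_Rg\Big(\frac x\eps,\xi_R+\zeta_\eps\Big)\de x
\geq|R|\liminf_{\eps\to0}\int_Qg(k_\eps y,\xi_R+w_\eps)\de y\geq|R|\fhom(\xi_R).
\]
Summing over $R$, and using \eqref{eq:g} and $f_1\geq0$, we find $\liminf_\eps\G_{1,\eps}(s_n+\zeta_\eps)\geq I_n$. Statement (1) follows from \eqref{eq:step} as $n\to+\infty$.

\smallskip\noindent{\sc Step 3: the upper bound.}
Fix $n$. For each $R\in\mathcal R_n$ choose an integer $k_R\geq1$ and $v_R\in W$ such that the $Q$-periodic function $\psi_R(y)\coloneqq g(k_Ry,\xi_R+v_R(y))$ satisfies
\[
\int_Q\psi_R\de y<\fhom(\xi_R)+\frac1n .
\]
Mollification maps $W$ into itself, so by Lemma~\ref{stm:lip}(1) we may take $v_R$ bounded. Define
\[
\eta_\eps(x)\coloneqq\sum_{R\in\mathcal R_n}\one_R(x)\,v_R\Big(\frac{x}{\eps k_R}\Big).
\]
These fields are $\A$-free in $O_n$ and vanish outside $O_n$. By the Riemann--Lebesgue lemma, they tend weakly to $0$ in $L^{2p}$. Put $\zeta_\eps\coloneqq(\sP\eta_\eps)|_\Omega\in U_1$. Lemma~\ref{stm:correction}(1), with $O=O_n$, $r=2p$, and $q=p$, shows that $\zeta_\eps-\eta_\eps\to0$ in $L^p(\Omega)$. In particular, $\zeta_\eps\weak0$.

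For small $\eps$, \eqref{eq:g} and \eqref{eq:growth} give
\[
\G_{1,\eps}(s_n+\eta_\eps)\leq\sum_{R\in\mathcal R_n}\int_R\psi_R\Big(\frac{x}{\eps k_R}\Big)\de x+\Lambda|\Omega\setminus O_n| .
\]
Each integral tends to $|R|\int_Q\psi_R\de y$, again by the Riemann--Lebesgue lemma. By Lemma~\ref{stm:lip}(1) and \eqref{eq:step},
\[
\limsup_{\eps\to0}\G_{1,\eps}(u+\zeta_\eps)^{1/p}
\leq\Big(I_n+\frac{|\Omega|}n+\Lambda|\Omega\setminus O_n|\Big)^{1/p}+L\norm{u-s_n}_{L^p(\Omega)} .
\]
The right-hand side tends to $I^{1/p}$ as $n\to+\infty$. Taking $n$ large proves (2).
\end{proof}

\end{document}
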